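\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\bS{\mathbf{S}}
\newcommand\rk{\operatorname{rk}}
\newcommand\im{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Tame symplectic instantons on $\PP^3$]{Tame symplectic instantons on
$\PP^3$: a component of the expected dimension and a counterexample to
irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I^*_{n,r}$ be the closure of the tame locus in the moduli space of
symplectic instanton bundles of rank $2r$ and charge $n$ on $\PP^3$, where
$n\ge r\ge2$ and $n\equiv r\pmod 2$. A theorem of Bruzzo, Markushevich and
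Tikhomirov states that $I^*_{n,r}$ is irreducible of dimension
$4n(r+1)-r(2r+1)$. We show that this is false whenever $n\ge10r+10$. We also
prove a corrected statement by linear algebra: $I^*_{n,r}$ always has an
explicit irreducible component of that dimension, and it has no other
component if $n\le r+2$ or $7n\le8r$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{symplectic $(n,r)$-instanton} is a vector bundle $E$ of rank $2r$ on
$\PP^3$, together with a skew-symmetric isomorphism $E\simeq E^\vee$ given up
to a scalar, such that
\[
c_2(E)=n,\qquad h^0(E)=h^1(E(-2))=0.
\]
The moduli space $I_{n,r}$ of these bundles has expected dimension
\[
d_{n,r}:=4n(r+1)-r(2r+1).
\]

Instantons are described by monads \cite{ADHM,BH}, or equivalently by
hyperwebs of quadrics. For $r=1$, see \cite{T} on irreducibility for odd $n$
and \cite{JV} on smoothness. The case $n\ge r\ge2$, $n\equiv r\pmod2$ was
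taken up by Bruzzo, Markushevich and Tikhomirov in \cite{BMT}, and the other
parity in \cite{BMT2}. They introduce an open condition $(*)$, also called
tameness, and define $I^*_{n,r}$ as the union of all components of $I_{n,r}$
whose general point is tame. Their main theorem \cite[Theorem 5.3]{BMT} says
that $I^*_{n,r}$ is a single component, of dimension $d_{n,r}$. Its proof is
a reduction to the principal technical result of \cite{T}.

This note set out to simplify that proof. However, \emph{the theorem is false
as stated, so it cannot be proved at full strength}. For example,
$d_{30,2}=350$, whereas $I^*_{30,2}$ has a component of dimension at least
$361$. The theorem makes two assertions, which we treat separately. The first
is that there is a generically tame component of dimension $d_{n,r}$. This
holds for all $n$ and $r$ as above, and we give a short direct proof that uses
no theorem on rank-2 instantons. The second is that no other component is
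generically tame. We prove this for $n\le r+2$ and for $7n\le8r$, and disprove
it for $n\ge10r+10$. We do not determine the exact range in which it holds.

Our basic examples are modelled on the hyperwebs $\sum h_i^2\otimes w_i$ of
rank-2 't~Hooft bundles \cite[Section 4.3]{T}. The rank is raised by
restricting a hyperweb to a subspace, as in \cite[Section 4.2]{BMT}. The use of
skew lines to produce a smooth point of a moduli space goes back to Hartshorne
\cite{Ha} in rank 2. Unobstructed symplectic instantons of rank 4 are obtained
from direct sums in \cite{TTV}. The counterexample rests on the fact that
plane curves of high degree have many moduli; compare \cite{JMT}, where
complete intersection curves give components of moduli spaces of rank-2
sheaves.

Sections \ref{notation} and \ref{general} contain the notation and the
description of $I_{n,r}$ by hyperwebs. In Section \ref{explicit} we construct
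the component of dimension $d_{n,r}$, and then the larger family. Section
\ref{irred} deals with uniqueness and states the corrected result,
Theorem~\ref{main}.

\section{Notation and conventions}\label{notation}

We work over an algebraically closed field $\Bbbk$ of characteristic $0$.
Throughout, $n\ge r\ge2$ and $n\equiv r\pmod 2$. We put
\[
m=\frac{n+r}2,\qquad k=\frac{n-r}2,\qquad\text{so that}\quad n=m+k,\quad r=m-k.
\]
Let $H$ and $V$ be vector spaces of dimensions $n$ and $4$, with $\PP^3=P(V)$,
and let $x_0,\dots,x_3$ be a basis of $V^\vee$. The annihilator of a subspace
$P$ in the dual space is written $P^\perp$. A \emph{hyperweb} on $H$ is an
element of
\[
\bS:=S^2H^\vee\otimes\wedge^2V^\vee\subset\wedge^2(H\otimes V)^\vee .
\]
Its rank and kernel are those of the corresponding skew form on $H\otimes V$.
We have $\dim\bS=3n(n+1)$ and $\bS^\perp=\wedge^2H\otimes S^2V$. Numbered
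references to \cite{BMT} and \cite{T} are to the arXiv versions.

\section{Generalities on hyperwebs and definition of $I^*_{n,r}$}\label{general}

Let $MI_{n,r}\subset\bS$ be the locally closed subscheme of hyperwebs $A$
such that
\begin{enumerate}
\item[(a)] $\rk A=2n+2r=4m$, that is, $\dim\ker A=4k$;
\item[(b)] $\ker A$ contains no nonzero decomposable tensor $h\otimes v$.
\end{enumerate}
Condition (b) is open, since $P(H)\times P(V)$ is complete. For
$A\in MI_{n,r}$ the symplectic space $W_A=(H\otimes V)/\ker A$ gives an
anti-self-dual monad
\[
0\to H\otimes\OO_{\PP^3}(-1)\to W_A\otimes\OO_{\PP^3}\to
H^\vee\otimes\OO_{\PP^3}(1)\to0,
\]
whose cohomology $E$ is a symplectic $(n,r)$-instanton. Here (b) says that the
first map is injective on every fibre, or dually that the second is
surjective. The condition $h^0(E)=0$, listed separately in \cite{BMT}, is
automatic: $H^0(E)$ is the kernel of the injection
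$W_A\to H^\vee\otimes V^\vee$ induced by $A$.

Every symplectic $(n,r)$-instanton arises in this way, and $I_{n,r}$ is the
quotient of $MI_{n,r}$ by $GL(H)/\{\pm1\}$. This is the standard monad
construction of the moduli space \cite{BH}, \cite[Section 3]{BMT}, and it is
the only fact about instantons that our proofs use. The group is connected, so
the irreducible components $M$ of $MI_{n,r}$ correspond bijectively to those
of $I_{n,r}$. The component corresponding to $M$ has dimension at least
$\dim M-n^2$, with equality if a general point of $M$ has finite stabilizer.

\begin{definition}[{\cite[Definition 4.6, Remark 4.7]{BMT}}]
A hyperweb $A\in MI_{n,r}$ has property $(*)$, or is \emph{tame}, if it is
nondegenerate on $H'\otimes V$ for some $m$-dimensional subspace
$H'\subset H$. The union of the components of $I_{n,r}$ with tame general
point is denoted by $I^*_{n,r}$.
\end{definition}

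Tameness is open and $GL(H)$-invariant. Hence $I^*_{n,r}$ is the closure of
the tame locus, and it contains every component through a tame point.

\begin{lemma}\label{smooth}
Let $A\in MI_{n,r}$ and $K=\ker A$. If the restriction map
$\bS\to\wedge^2K^\vee$ is surjective, then $MI_{n,r}$ is smooth at $A$, of
dimension
\begin{equation}\label{expdim}
3n(n+1)-\binom{4k}2=3m(m+1)+6mk-5k(k-1)=n^2+d_{n,r}.
\end{equation}
\end{lemma}

\begin{proof}
The skew forms of rank $4m$ on $H\otimes V$ form a smooth variety, whose
tangent space at $A$ consists of the forms vanishing on $K\times K$. Its normal
space is thus $\wedge^2K^\vee$, and the hypothesis says that $\bS$ meets it
transversally at $A$.
\end{proof}

\section{Explicit construction of tame instantons}\label{explicit}

\subsection{Example: hyperwebs attached to $2m$ lines}
Let $e_1,\dots,e_{2m}$ be the standard basis of $\Bbbk^{2m}$, and
$z_1,\dots,z_{2m}$ the coordinates. In this section we take
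\begin{equation}\label{H}
H=\Bigl\{z\in\Bbbk^{2m}\ \Big|\ \sum_{i=1}^m i^{\,j}(z_i-z_{m+i})=0
\ \text{ for } j=0,\dots,r-1\Bigr\}.
\end{equation}
By Vandermonde's determinant the equations can be solved for $z_1,\dots,z_r$.
So $\dim H=n$, and $z_{r+1},\dots,z_{2m}$ is a basis of $H^\vee$. Note that
$H$ contains the $m$-dimensional space $\Delta$ spanned by the vectors
$e_i+e_{m+i}$.

Let $w=(w_1,\dots,w_{2m})$ be a tuple of skew forms of rank $2$ on $V$. Their
kernels $L_i\subset V$ define lines in $\PP^3$. Call $w$ \emph{admissible} if
$L_i\cap L_j=0$ whenever $i\le m<j$, and no three of the lines have a common
point. Set
\[
A_w:=\sum_{i=1}^{2m}(z_i|_H)^2\otimes w_i\in\bS,\qquad
\widehat K:=\bigoplus_{i=1}^{2m}e_i\otimes L_i\subset\Bbbk^{2m}\otimes V.
\]

\begin{lemma}\label{lines}
If $w$ is admissible, then $A_w$ is a tame point of $MI_{n,r}$, and
$\ker A_w\subset\widehat K$.
\end{lemma}

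\begin{proof}
The form $\sum z_i^2\otimes w_i$ on $\Bbbk^{2m}\otimes V$ has rank $4m$ and
kernel $\widehat K$. Its restriction to $\Delta\otimes V$ is the orthogonal sum
of the forms $w_i+w_{m+i}$, which are nondegenerate because
$V=L_i\oplus L_{m+i}$. Therefore $\Delta\otimes V$ is a complement to
$\widehat K$. As $\Delta\subset H$, the form $A_w$ has rank $4m$ and kernel
$\widehat K\cap(H\otimes V)$, and $(*)$ holds with $H'=\Delta$.

To check (b), suppose that $h\otimes v\in\widehat K$, with $h\in H$ and
$v\ne0$. Then $v\in L_i$ whenever $z_i(h)\ne0$. Hence $h$ has at most two
nonzero coordinates, with indices all $\le m$ or all $>m$. The equations
\eqref{H} for $j=0,1$ now give $h=0$. This is where $r\ge2$ is used.
\end{proof}

\begin{proposition}\label{existence}
The instantons given by admissible tuples all lie in one irreducible
component $I^0_{n,r}$ of $I_{n,r}$, which is contained in $I^*_{n,r}$ and has
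dimension $d_{n,r}$.
\end{proposition}

\begin{proof}
Choose $w$ with pairwise disjoint lines. We check the hypothesis of Lemma
\ref{smooth} at $A_w$. Given a skew form on $\ker A_w$, extend it to a skew
form $\beta$ on $\widehat K$. For $i\le j$ there is a form
$\beta_{ij}\in\wedge^2V^\vee$ with
\[
\beta_{ij}(v,v')=\beta(e_i\otimes v,e_j\otimes v')\qquad
(v\in L_i,\ v'\in L_j).
\]
Indeed, for $i=j$ we are extending a skew form from $L_i$ to $V$, and for
$i<j$ we have $V=L_i\oplus L_j$. Put $\beta_{ji}=\beta_{ij}$. The symmetric
matrix $(\beta_{ij})$ is a hyperweb on $\Bbbk^{2m}$ that agrees with $\beta$ on
$\widehat K$. Its restriction to $H$ is the required element of $\bS$.

Thus $A_w$ lies on a unique component $M^0$ of $MI_{n,r}$, and
$\dim M^0=n^2+d_{n,r}$. Since $A_w$ is tame, so is a general point of $M^0$.
The admissible tuples form an open subset of the irreducible variety of
$2m$-tuples of rank-2 forms, so $M^0$ contains all their hyperwebs.

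It remains to see that a general point of $M^0$ has finite stabilizer. Scaling
$w_1,\dots,w_r$ to zero shows that the closure of $M^0$ in $\bS$ contains
$\sum_{i>r}z_i^2\otimes w_i$. Suppose that $g\in\mathfrak{gl}(H)$ annihilates
this hyperweb. In the coordinates $z_{r+1},\dots,z_{2m}$ this means
$g_{ij}w_i+g_{ji}w_j=0$ for all $i,j$. No two of the $w_i$ are proportional, so
$g=0$. We conclude by semicontinuity.
\end{proof}

\subsection{Example: a family attached to two planes}
We now put $m$ of the lines in the plane $x_0=0$ and the other $m$ in the plane
$x_1=0$. Each group of lines is the determinant of a diagonal $m\times m$
matrix of linear forms on its plane. The idea is to replace these two matrices
by arbitrary symmetric ones, which deforms each group into a plane curve of
degree $m$ (see \cite{Be} for this classical construction).

\begin{proposition}\label{excess}
The tame locus of $MI_{n,r}$ contains an irreducible constructible subset of
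dimension $n^2+d_{n,r}+\varepsilon_{n,r}$, where
\begin{equation}\label{eps}
\varepsilon_{n,r}:=k(k-4r-5)-\binom{r+1}2 .
\end{equation}
This subset contains $A_w$ for some admissible $w$.
\end{proposition}

\begin{proof}
The pairs $(P,Q)$ of $k$-dimensional subspaces of $H$ with $P\cap Q=0$ form an
irreducible variety of dimension $2mk$. For such a pair we have
$\dim P^\perp=\dim Q^\perp=m$ and $\dim(P^\perp\cap Q^\perp)=r$. Put
\[
\Lambda_{P,Q}:=S^2P^\perp\otimes(x_0\wedge V^\vee)\ +\
S^2Q^\perp\otimes(x_1\wedge V^\vee)\ \subset\ \bS .
\]
Each summand has dimension $3\binom{m+1}2$, and they intersect in
$S^2(P^\perp\cap Q^\perp)\otimes(x_0\wedge x_1)$. So these spaces form a vector
bundle, whose total space $\Lambda$ is irreducible of dimension
\begin{equation}\label{dimLambda}
2mk+3m(m+1)-\binom{r+1}2 .
\end{equation}
Subtracting \eqref{expdim} from \eqref{dimLambda} gives
$5k(k-1)-4mk-\binom{r+1}2=\varepsilon_{n,r}$.

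An element of the first summand comes from a skew form on $(H/P)\otimes V$ for
which $(H/P)\otimes\ker x_0$ is isotropic. This subspace has codimension $m$,
so the form has rank at most $2m$. The same holds for the second summand. Hence
\emph{every $A\in\Lambda_{P,Q}$ has rank at most $4m$}.

Write $A=\sum_{a<b}A_{ab}\otimes(x_a\wedge x_b)$, so that
$A_{02}\in S^2P^\perp$ and $A_{12}\in S^2Q^\perp$. Let
$\Lambda^0\subset\Lambda$ consist of the triples $(P,Q,A)$ such that $A$ is a
tame point of $MI_{n,r}$ and $\rk A_{02}=\rk A_{12}=m$. By the rank bound,
$\Lambda^0$ is open in $\Lambda$. The map $\Lambda^0\to MI_{n,r}$ is injective,
since $P=\ker A_{02}$ and $Q=\ker A_{12}$.

To see that $\Lambda^0$ is nonempty, take
\[
w_i=x_0\wedge(i^2x_1+x_2+ix_3),\qquad
w_{m+i}=x_1\wedge(i^2x_0+x_2-ix_3)\qquad(1\le i\le m).
\]
A vector in $L_i\cap L_{m+j}$ satisfies $x_0=x_1=x_2+ix_3=x_2-jx_3=0$, so it
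vanishes. By Vandermonde's determinant, no three lines of the same group meet.
Thus $w$ is admissible, and $A_w$ is a tame point of $MI_{n,r}$ by Lemma
\ref{lines}. Let $P$ and $Q$ be the kernels of the projections
$H\to\Bbbk^m$ to the first and to the last $m$ coordinates. Then $P\cap Q=0$.
Both projections are surjective because $\Delta\subset H$. Hence
$\dim P=\dim Q=k$, and the coefficients $A_{02}=\sum_{i\le m}z_i^2$ and
$A_{12}=\sum_{i>m}z_i^2$ of $A_w$ have rank $m$ on $H$. So
$(P,Q,A_w)\in\Lambda^0$, and the image of $\Lambda^0$ is the required subset.
\end{proof}

For $(n,r)=(30,2)$ we have $m=16$ and $k=14$, and \eqref{dimLambda} equals
$448+816-3=1261$. This gives at least $1261-900=361$ moduli, against
$d_{30,2}=350$.

\section{Irreducibility and reducibility of $I^*_{n,r}$}\label{irred}

\subsection{Reduction to a dimension estimate. The corrected theorem}
Let $\Theta_\rho$ be the set of elements of $\bS^\perp=\wedge^2H\otimes S^2V$
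that have rank $2\rho$ as skew forms on $H^\vee\otimes V^\vee$. The next
estimate is proved in Subsection \ref{estimate}. It is needed only for the
range $7n\le8r$.

\begin{lemma}\label{bound}
If $\rho\ge1$ and $n\ge4\rho$, then $\dim\Theta_\rho\le3\rho n+2\rho^2$.
\end{lemma}

\begin{proposition}\label{unique}
If $n\le r+2$, the tame locus of $MI_{n,r}$ is irreducible. If $7n\le8r$, the
whole of $MI_{n,r}$ is irreducible.
\end{proposition}

\begin{proof}
Let $n\le r+2$, that is, $k\le1$. Fix $H=H'\oplus H''$ with $\dim H'=m$, and
write a hyperweb in blocks as
$A=\left(\begin{smallmatrix}B&C\\-C^\vee&F\end{smallmatrix}\right)$. For
invertible $B$, condition (a) reads $F=-C^\vee B^{-1}C$. Since $\dim H''\le1$,
every skew form on $H''\otimes V$ is a hyperweb, so this imposes no condition
on $(B,C)$. The points of $MI_{n,r}$ with $B$ invertible are therefore
parametrized by an open subset of a vector space. Their $GL(H)$-translates make
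up the tame locus, which is thus irreducible. If $k=0$, this locus is all of
$MI_{n,r}$.

Now let $7n\le8r$ and $k\ge1$. Put $\kappa=4k$, so that $n\ge4\kappa$. Let $G$
be the Grassmannian of $\kappa$-dimensional subspaces of $T=H\otimes V$, and
set
\[
X=\{(K,A)\in G\times\bS\mid K\subset\ker A\},\qquad
Y=\{(K,\zeta)\in G\times\bS^\perp\mid 0\ne\zeta\in K\wedge T\}.
\]
We claim that $\dim Y<\dim G$. The condition $\zeta\in K\wedge T$ says that
$K^\perp$ is isotropic for $\zeta$, so that it lies in a maximal isotropic
subspace. For $\zeta\in\Theta_\rho$, the maximal isotropic subspaces have
codimension $\rho$ and form a Lagrangian Grassmannian of dimension
$\binom{\rho+1}2$. Hence $\rho\le\kappa$. Moreover, the $K$ that contain a
given $\rho$-dimensional subspace have codimension $\rho(4n-\kappa)$ in $G$.
The claim now follows from Lemma \ref{bound}, since for $1\le\rho\le\kappa$
\[
\dim\Theta_\rho+\binom{\rho+1}2-\rho(4n-\kappa)
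\le\rho\Bigl(\frac{5\rho+1}2+\kappa-n\Bigr)
\le\rho\,\frac{1-\kappa}2<0 .
\]

We have $K\subset\ker A$ if and only if $A$ annihilates $K\wedge T$. The
dimension $c$ of $K\wedge T$ does not depend on $K$. So $X$ is locally defined
by $c$ equations, and all its components have dimension at least
$e=\dim G+\dim\bS-c$. The fibre of $X$ over $K$ is a vector space of dimension
$\dim\bS-c+\delta$, where $\delta=\dim(\bS^\perp\cap(K\wedge T))$. Let
$G_\delta\subset G$ be the locus with given $\delta$. For $\delta>0$ and
$G_\delta\ne\varnothing$, the claim gives $\dim G_\delta+\delta<\dim G$. The
part of $X$ over $G_\delta$ then has dimension less than $e$. It follows that
$X$ is the closure of a vector bundle over the open set $G_0$, and so is
irreducible. Finally, $MI_{n,r}$ is a nonempty open subset of the image of $X$
in $\bS$.
\end{proof}

We can now state the result that replaces \cite[Theorem 5.3]{BMT}.

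\begin{theorem}\label{main}
Let $n\ge r\ge2$ and $n\equiv r\pmod2$.
\begin{enumerate}
\item[(i)] $I^*_{n,r}$ contains the irreducible component $I^0_{n,r}$ of
$I_{n,r}$, which has dimension $4n(r+1)-r(2r+1)$.
\item[(ii)] If $n\le r+2$, then $I^*_{n,r}=I^0_{n,r}$. If $7n\le8r$, then
$I_{n,r}=I^*_{n,r}=I^0_{n,r}$.
\item[(iii)] If the number $\varepsilon_{n,r}$ in \eqref{eps} is positive, in
particular if $n\ge10r+10$, then $I^*_{n,r}$ is reducible. It has a component
of dimension at least $d_{n,r}+\varepsilon_{n,r}$ that meets $I^0_{n,r}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Proposition \ref{existence}, and (ii) follows from it and
Proposition \ref{unique}. For (iii), take a component of $MI_{n,r}$ containing
the subset of Proposition \ref{excess}. It is generically tame, it meets $M^0$,
and its dimension is at least $\dim M^0+\varepsilon_{n,r}$. If $n\ge10r+10$,
then $k-4r-5\ge r/2$ and $k>r+1$, so $\varepsilon_{n,r}>0$.
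\end{proof}

\begin{remark}
Two steps of the argument in \cite[Section 5.2]{BMT} fail. First, it uses that
the inverse of an invertible hyperweb on a space $H'$ lies in
$S^2H'\otimes\wedge^2V$. Take noncommuting symmetric matrices $B_1,B_2$, with
$B_1$ invertible. The inverse of
\[
B_1\otimes(x_0\wedge x_2)+B_2\otimes(x_0\wedge x_3)
+\mathrm{id}\otimes(x_1\wedge x_3)
\]
has a block $\pm B_1^{-1}B_2$, which is not symmetric.

Second, for $\dim H'=j$, it considers the scheme $Z_j$ of pairs $(D,\phi)$ such
that $D\in S^2H'\otimes\wedge^2V$ is invertible,
$\phi\in\operatorname{Hom}(H',H'^\vee)\otimes\wedge^2V^\vee$, and
$\phi^\vee D\phi$ is a hyperweb. It quotes from \cite{T} that
$\dim Z_j=4j(j+2)$. This cannot hold for $Z_j$ so defined. For $j=4$, let
$\phi$ vanish on a fixed 2-dimensional subspace of $H'$. We are left with
$60+48$ variables and $10$ equations, which are satisfied when $\phi=0$. So
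$\dim Z_4\ge98>96$.
\end{remark}

\begin{remark}
For fixed $r$, the lower bound $d_{n,r}+\varepsilon_{n,r}$ grows like $n^2/4$.
A general bundle of the family in Proposition \ref{excess} is trivial on the
line $x_2=x_3=0$, because $A_{01}$ is a general element of
$S^2P^\perp+S^2Q^\perp$ and so is nondegenerate. For large $n$ the family
therefore also conflicts with the dimension $8rn$ stated in \cite{JV} for
framed instantons of rank $2r\ge4$. Our construction needs $r\ge2$, and it gives
no counterexample to irreducibility or smoothness in rank~2.
\end{remark}

\subsection{Proof of the dimension estimate}\label{estimate}
We prove Lemma \ref{bound}. The argument borrows two classical ideas, both
proved here: the use of an element of maximal rank in a space of matrices
\cite{F}, and Cartan's bound for the prolongation of a tableau \cite{EDS}.

View $\zeta\in\Theta_\rho$ also as a map $H^\vee\otimes V^\vee\to H\otimes V$.
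For $x\in V^\vee$ define $\zeta_x:H^\vee\to H\otimes V$ by
$\zeta_x(f)=\zeta(f\otimes x)$. Each irreducible component of $\Theta_\rho$ is
$GL(V)$-invariant. So at its general point $\zeta$, the map $\zeta_{x_0}$ has
the largest rank among all the $\zeta_x$. It suffices to count the $\zeta$ with
this property. Put
\[
N=\ker\zeta_{x_0},\quad J=\im\zeta_{x_0},\quad U=\zeta(N\otimes V^\vee),\qquad
s=\dim J,\quad u=\dim U .
\]
If $\zeta_y(N)\not\subset J$ for some $y$, then $\zeta_{x_0+ty}$ has rank
greater than $s$ for general $t$. Hence $U\subset J$. Since $\zeta$ is symmetric
in its two arguments from $V^\vee$,
\[
\zeta(f\otimes y,\,g\otimes x_0)=\zeta(f\otimes x_0,\,g\otimes y)=0
\qquad(f\in N,\ g\in H^\vee,\ y\in V^\vee).
\]
This identity shows that $J\subset N^\perp\otimes V$ and
$U\subset H\otimes\ker x_0$. It also shows that $U$ and $J$ are orthogonal in
the $2\rho$-dimensional symplectic space $\im\zeta$. Together with $u\le s$,
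this gives
\begin{equation}\label{su}
s+u\le2\rho,\qquad s+2u\le3\rho .
\end{equation}
We fix $s$ and $u$ and count parameters in four steps.

\smallskip
(1) The subspace $N$, of codimension $s$, depends on $s(n-s)$ parameters. Given
$N$, fix a complement $N'\subset H^\vee$ and a basis $f_1,\dots,f_s$ of $N'$.

\smallskip
(2) Let $\zeta'$ be the matrix of the restriction of $\zeta$ to
$N'\otimes V^\vee$, in the basis $f_i\otimes x_a$. Since
$J\subset N^\perp\otimes V$, its $s$ rows indexed by the $f_i\otimes x_0$ are
independent and determine $J$. Complete them to a basis of the row space by at
most $2\rho-s$ further rows; there are finitely many choices of indices. A skew
matrix is determined by such a set of rows, because the corresponding principal
submatrix is invertible. By the symmetries of $\zeta'$, the first $s$ rows
involve $4\binom s2\le2s^2$ parameters, and each further row at most $3s$ new
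ones. So $\zeta'$ depends on at most $2s^2+3s(2\rho-s)=s(6\rho-s)$ parameters.

\smallskip
(3) The subspace $U\subset J$ depends on at most $u(s-u)$ parameters.

\smallskip
(4) The rest of $\zeta$ is the linear map $N\to H\otimes S^2V$ given by
contraction with $\zeta$. Writing $p(y)$ for the contraction of a tensor $p$
with $y\in V^\vee$, this map takes values in
\[
U^{(1)}=\{p\in H\otimes S^2V\mid p(x_0)=0,\ \ p(y)\in U\text{ for all }
y\in V^\vee\}.
\]
Let $U_a=\{q\in U\mid q(x_a)=0\}$ for $a=1,2,3$, numbered so that
$\dim U_1\le\dim U_3$. Since $U\subset H\otimes\ker x_0$, we have
$U_1\cap U_2\cap U_3=0$. For $p\in U^{(1)}$ we have $p(x_1)\in U$. If
$p(x_1)=0$, then $p(x_2)\in U_1$. If also $p(x_2)=0$, then
$p(x_3)\in U_1\cap U_2$. If all three vanish, then $p=0$. Therefore
\[
\dim U^{(1)}\le u+\dim U_1+\dim(U_1\cap U_2)
\le u+\dim U_3+\dim(U_1\cap U_2)\le2u .
\]
So this step contributes at most $2u(n-s)$ parameters.

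\smallskip
The four contributions add up to $(s+2u)n+6\rho s-2s^2-su-u^2$. With
$a=s-\rho$ and $b=u-\rho$, this equals
\[
3\rho n+2\rho^2+(a+2b)(n-4\rho)+5\rho(a+b)-(2a^2+ab+b^2).
\]
By \eqref{su}, $a+b\le0$ and $a+2b\le0$. As $n\ge4\rho$ and
$2a^2+ab+b^2\ge0$, the total is at most $3\rho n+2\rho^2$. This proves Lemma
\ref{bound} and completes the proof of Theorem \ref{main}. \qed

\end{document}
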